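# Critical momentum of the impurity atom in a weakly-interacting Bose gas at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an impurity linearly coupled to the Bogoliubov phonons of a three-dimensional condensate, without using perturbation theory. For every coupling and mass ratio, the renormalized contact interaction included, we prove that the polaron ground state disappears above a finite momentum, where the energy is exactly linear. This critical momentum exceeds the Landau value $Mc$ by an amount bounded above and below by multiples of the coupling constant. We also prove that the ground state exists whenever the exact group velocity is subsonic. Finally, at any finite ultraviolet cutoff the transition need not be unique: a light impurity can lose its stability and regain it at a larger momentum.

## 1. Introduction

An atom moving slowly through a Bose condensate carries a cloud of phonons and feels no friction, while a fast atom radiates sound. Bose polarons have been observed spectroscopically [1], and supersonic impurities are under current study [2]. It is therefore natural to ask at which momenta the polaron is stable.

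In [3], Panochko, Pastukhov and Vakarchuk found the momentum dependence of the polaron energy and damping to second order in the interaction. In that approximation the damping starts at the momentum $Mc$, where $M$ is the impurity mass and $c$ is the sound velocity. Their Brillouin–Wigner extension to stronger coupling can give a damping even at rest, which they identify as an artefact. The moving polaron was treated with coherent states in [4]. In [5], variational calculations led to the picture of a single Cherenkov transition at an interaction-dependent momentum, above which the energy is linear.

Fewer results are rigorous. In [6], embedded mass shells were excluded for a related model at weak coupling. The Hamiltonian with contact interaction was constructed in [7]. In the work closest to ours [8], Hinrichs and Lampart proved that it has a ground state at all momenta below $Mc$. They asked whether the critical momentum is finite and whether the transition is unique, and they noted numerical evidence that it diverges at strong coupling. For the optical Fröhlich polaron, finiteness was recently proved in [9], without a useful estimate of the threshold. That argument uses gapped phonons and does not cover the Bose polaron.

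In this paper we prove finiteness with an explicit bound, and we determine the order of the critical momentum at all couplings. We also show that uniqueness can fail in the model with a cutoff. The mechanism behind finiteness is that the phonon cloud can hold only a finite momentum, even when it moves with the velocity of sound.

## 2. Problem statement

Let $m$ be the boson mass, and set $\hbar=c=2m=1$. We drop the constant mean-field energy. At total momentum $\mathbf P$ the Hamiltonian acts in the phonon Fock space as

$$
H(\mathbf P)=\frac{p^2}{2M}+d\Gamma(\omega)-\phi(v),\qquad p=\mathbf P-P_f,\qquad P_f=d\Gamma(k). \tag{2.1}
$$

Here $d\Gamma(h)=\int h(k)a_k^*a_k\,dk$, $\phi(h)=a(h)+a^*(h)$, and

$$
\omega=|k|\sqrt{1+k^2},\qquad v=\sqrt{\alpha s}\,\mathbf 1_{|k|<\Lambda},\qquad s=\frac{k^2}{\omega}\le\min(1,|k|).
$$

This is the vertex that enters the second-order formulas of [3]. In terms of the density $\rho$, the boson–boson and impurity–boson scattering lengths $a$ and $\bar a$, and $\gamma=M/m$,

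$$
\alpha=\frac1{2\pi}\Big(1+\frac1\gamma\Big)^2\Big(\frac{\bar a}{a}\Big)^2\sqrt{\frac{\rho a^3}{\pi}} .
$$

Let $E(\mathbf P)=\inf\operatorname{spec}H(\mathbf P)$. We write $H_{\kappa,\Lambda}$ and $E_{\kappa,\Lambda}$ when an auxiliary gap $\kappa\ge0$ is added to $\omega$ in $d\Gamma(\omega)$. We use three known facts, collected in sections 2 and 3 of [8].

**(F1)** There are constants $\Sigma_\Lambda$, independent of $\mathbf P$, such that $H_{0,\Lambda}(\mathbf P)-\Sigma_\Lambda$ converges in the norm resolvent sense to a semibounded operator [7]. This defines $H(\mathbf P)$ for the contact interaction, $\Lambda=\infty$. The ground-state energies converge in this limit, and also as $\kappa\downarrow0$.

**(F2)** $E_{\kappa,\Lambda}(\mathbf P)\ge E_{\kappa,\Lambda}(0)$ [10], and $E_{\kappa,\Lambda}(\mathbf P-q)-E_{\kappa,\Lambda}(\mathbf P)\ge-|q||\mathbf P|/M$.

**(F3)** For $\kappa>0$ and $\Lambda<\infty$, the bottom of the essential spectrum is the infimum of $E_{\kappa,\Lambda}(\mathbf P-\sum_jk_j)+\sum_j(\omega(k_j)+\kappa)$ over $n\ge1$ and $k_1,\dots,k_n$ [11].

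The energy depends only on $P=|\mathbf P|$. We take $\mathbf P=Pe$, where $e$ is the unit vector of the $z$ axis, and write $H(P)$ and $E(P)$. The function $E_{\kappa,\Lambda}(\mathbf P)-\mathbf P^2/2M$ is an infimum of affine functions, so it and its limits are concave.

By (F3) and (F1), $E(\mathbf P)\le E(\mathbf P-q)+\omega(q)$. Applying this $n$ times with $q/n$ and letting $n\to\infty$, we obtain

$$
|E(\mathbf P)-E(\mathbf P-q)|\le|q|. \tag{2.2}
$$

Hence $f(P)=E(P)-P$ is non-increasing. We call the polaron *stable* at $P$ if $E(P)$ is an eigenvalue of $H(P)$. Our task is to locate

$$
P_c=\inf\{P\ge0:\ f\text{ is constant on }[P,\infty)\},\qquad P_*=\sup\{P:\ \text{the polaron is stable at }P\}.
$$

The result of [8] is $P_*\ge M$.

## 3. The impurity spectrum

**Theorem 1.** *Let $\alpha>0$, $M>0$ and $1\le\Lambda\le\infty$. There is $c_M>0$, depending only on $M$, such that*

$$
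M+c_M\alpha\ \le\ P_c\ \le\ P_*\ \le\ P_+:=M+13\pi\alpha . \tag{3.1}
$$

In ordinary units, there is no ground state and $E(P)=cP+\mathrm{const}$ as soon as

$$
\frac{P}{mc}>\gamma+13\Big(1+\frac1\gamma\Big)^2\Big(\frac{\bar a}{a}\Big)^2\sqrt{\frac{\rho a^3}{\pi}} .
$$

The inequalities $P_c\le P_*\le P_+$ hold for $0<\Lambda<1$ as well.

**Theorem 2.** *Let $0<\Lambda\le\infty$. Suppose that $E(\mathbf P-q)-E(\mathbf P)\ge-u|q|$ for some $0\le u<1$ and all small $q$. Then the polaron is stable at $\mathbf P$. In particular, it is stable wherever $E$ is differentiable and $|\nabla E|<1$.*

**Theorem 3.** *Let $0<\Lambda<\infty$. There is a non-empty interval $(\beta_1,\beta_0)$, and for each $\beta$ in it a number $\zeta_0>0$, with the following property. If $0<\zeta_1<\zeta_0$, $\alpha=\beta/M$ and $M$ is small enough, then the polaron is*

- *stable for $P<M$;*
- *unstable for all $P\in[\zeta_1/M,\zeta_0/M]$;*
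- *stable on a set of positive measure in $(\zeta_0/M,\infty)$.*

The proofs compare different phonon dispersions at $\Lambda<\infty$. Call a measurable function $w$ *admissible* if $w/(1+k^2)$ lies between two positive constants. Define

$$
K_w(Q)=\frac{(Q-P_f)^2}{2M}+d\Gamma(w)-\phi(v),\qquad F(w)=F(w,v)=\inf_Q\inf\operatorname{spec}K_w(Q).
$$

The function $F$ is concave in $(w,v)$ and increasing in $w$. It is also the bottom of the spectrum of the operator

$$
\widehat K_w=-\Delta_x/2M+d\Gamma(w)-\phi(ve^{-ikx}),
$$

whose fibers are the $K_w(Q)$. Passing to a frame of velocity $ue$ amounts to the identity

$$
K_{\omega+\kappa-uk_z}(\mathbf P-Mue)=H_{\kappa,\Lambda}(\mathbf P)-u\,e\cdot\mathbf P+Mu^2/2. \tag{3.2}
$$

We use the standard pull-through formula [11, 12]. If $(K_w(Q)-z)\psi=\eta$ with $\eta$ in the form domain, then for almost every $k$

$$
\big(K_w(Q-k)+w(k)-z\big)a_k\psi=v(k)\psi+a_k\eta . \tag{3.3}
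$$

The next two lemmas are proved in the appendix.

**Lemma 1.** *Let $w,w'$ be admissible, and let $0\le v\le v'$ be bounded with compact support. Then*

$$
F(w',v)\ge F(w,v)-\int v^2\Big(\frac1{w'}-\frac1w\Big)_+dk, \tag{3.4}
$$

$$
0\le F(w,v)-F(w,v')\le\int\frac{v'^2-v^2}{w}\,dk. \tag{3.5}
$$

**Lemma 2.** *For $v_0=\sqrt\alpha\,\mathbf 1_{|k|<\Lambda}$ and $b>0$, we have $F(|k-e|^2+b,v_0)\ge F(k^2+b,v_0)$.*

### 3.1. The case of large momenta

From now on $w_0=\omega-k_z$ and $w=w_0+\kappa$. These are the phonon energies in the frame moving with the sound velocity. Since $\omega^2-k^2=k^4$, the integral over the directions of $k$ is

$$
\int\frac{d\Omega}{w_0^2}=\frac{4\pi}{k^4}. \tag{3.6}
$$

Put $B_\sigma=d\Gamma(|k|\mathbf 1_{|k|\le\sigma})$ and $f_{\kappa,\Lambda}(P)=E_{\kappa,\Lambda}(P)-P$. Let $L_{\kappa,\Lambda}=\inf_{P\ge0}f_{\kappa,\Lambda}(P)$. By (3.2), $L_{\kappa,\Lambda}=F(w)-M/2$.

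**Proposition.** *Let $\kappa>0$, $\Lambda<\infty$ and $0\le\sigma\le1$. For $0<\theta<\theta_0$ and all $P\ge0$,*

$$
H_{\kappa,\Lambda}(P)-P-L_{\kappa,\Lambda}+\theta B_\sigma\ \ge\ \theta\,(P-P_+-M\theta/2). \tag{3.7}
$$

*Here $\theta_0>0$ depends only on $\sigma$ if $\sigma>0$, and only on $\kappa$ if $\sigma=0$.*

*Proof.* We estimate how much $F$ falls when the frame is made slightly supersonic for the modes $|k|>\sigma$. Set $w_\theta=w-\theta k_z\mathbf 1_{|k|>\sigma}$. A direct use of (3.4) would lose a factor $\ln\Lambda$, so we pass through the parabolic dispersion $w_G=|k-e|^2+b$, with $b=\frac12+\kappa$.

The function $u\mapsto F(\omega+\kappa-uk_z)$ is concave and even, so $F(w)\le F(\omega+\kappa)$. Moreover $\omega\le k^2+\frac12$, and

$$
\int\frac{v_0^2-v^2}{k^2+b}\,dk\le4\pi\alpha\int_0^\infty\Big(1-\frac{t}{\sqrt{1+t^2}}\Big)dt=4\pi\alpha .
$$

Using (3.5), Lemma 2, and (3.5) again, we find

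$$
F(w,v)\le F(k^2+b,v)\le F(k^2+b,v_0)+4\pi\alpha\le F(w_G,v_0)+4\pi\alpha\le F(w_G,v)+4\pi\alpha .
$$

Let $\tilde w$ equal $w$ for $|k|\le1$ and $w_G$ for $|k|>1$. By (3.4), $F(\tilde w)\ge F(w_G)-\int_{|k|\le1}v^2/w$. For $\bar w=(1-\theta)w+\theta\tilde w$, concavity then gives

$$
F(\bar w)\ge F(w)-\theta\alpha\Big(4\pi+\int_{|k|\le1}\frac s{w_0}\,dk\Big). \tag{3.8}
$$

Next, $\bar w-w_\theta=\theta h$, where

$$
h=k_z\mathbf 1_{\sigma<|k|\le1}+\big(k^2+\tfrac32-\omega\big)\mathbf 1_{|k|>1}.
$$

For $|k|>1$ we have $0<h\le\frac52-\sqrt2<1.1$. Both $\bar w$ and $w_\theta$ are at least $(1-C\theta)w$, with $C=\sup_{|k|>\sigma}|k|/w$. This constant is bounded in terms of $\sigma$ alone if $\sigma>0$, and in terms of $\kappa$ alone if $\sigma=0$.

We apply (3.4) to the pair $\bar w,w_\theta$ and add (3.8). Since $w_0+(k_z)_+=\omega+(k_z)_-$, this gives

$$
F(w)-F(w_\theta)\le\frac{\theta\alpha}{(1-C\theta)^2}\Big[4\pi+\int_{|k|\le1}s\,\frac{\omega+(k_z)_-}{w_0^2}\,dk+1.1\int_{|k|>1}\frac{dk}{w_0^2}\Big].
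$$

By (3.6), the term with $\omega$ equals $4\pi$ and the last term equals $4.4\pi$. The term with $(k_z)_-$ is at most $\int_{|k|\le1}(k_z)_-|k|^{-1}dk=\pi/3$, because $w_0\ge|k|$ when $k_z<0$. The bracket is therefore less than $12.8\pi$. For small $\theta$,

$$
F(w_\theta)\ge L_{\kappa,\Lambda}+M/2-13\pi\alpha\theta .
$$

Finally,

$$
K_{w_\theta}\big(Pe-(1+\theta)Me\big)=H_{\kappa,\Lambda}(P)-(1+\theta)P+\tfrac M2(1+\theta)^2+\theta\,d\Gamma(k_z\mathbf 1_{|k|\le\sigma}).
$$

This operator is at least $F(w_\theta)$, and its last term is at most $\theta B_\sigma$. This proves (3.7). ∎

**Linearity of the energy.** Take $\sigma=0$ in (3.7). It shows that $f_{\kappa,\Lambda}(P)\to\infty$ as $P\to\infty$, so the minimum is attained at some $P_\kappa$. Evaluating (3.7) there and letting $\theta\to0$ gives $P_\kappa\le P_+$. Thus for every $P\ge0$,

$$
f_{0,\Lambda}(P_+)\le f_{0,\Lambda}(P_\kappa)\le f_{\kappa,\Lambda}(P_\kappa)\le f_{\kappa,\Lambda}(P).
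$$

Letting $\kappa\to0$, we see that the non-increasing function $f_{0,\Lambda}$ is constant on $[P_+,\infty)$. By (F1) the same is true for $\Lambda=\infty$. Hence $P_c\le P_+$.

**Absence of the ground state.** Fix $P>P_+$ and $\sigma\in(0,1]$, and put $d=(P-P_+)/2$. We have $L_{\kappa,\Lambda}\ge L_{0,\Lambda}=f_{0,\Lambda}(P)$. Let $\kappa\to0$ in (3.7) on the core of vectors with finitely many phonons of bounded momenta. We obtain

$$
A_\Lambda+\theta B_\sigma\ge\theta d,\qquad A_\Lambda=H_{0,\Lambda}(P)-E_{0,\Lambda}(P), \tag{3.9}
$$

with some $\theta>0$ independent of $\Lambda$.

For $\Lambda<\infty$, a normalized ground state $\psi$ would satisfy $\langle\psi,B_\sigma\psi\rangle\ge d$ for every $\sigma$. But $\langle\psi,B_1\psi\rangle$ is finite, so $\langle\psi,B_\sigma\psi\rangle\to0$ as $\sigma\to0$ by dominated convergence. This is a contradiction.

Now let $\psi$ be a normalized ground state for $\Lambda=\infty$. We derive the same two incompatible statements. By (F1), the vectors $\psi_\Lambda=(1+A_\Lambda)^{-1}\psi$ satisfy $\psi_\Lambda\to\psi$ and $A_\Lambda\psi_\Lambda\to0$.

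Put $r=|k|\mathbf 1_{|k|\le1}$. We apply (3.4) to $\omega+\kappa$ and $\omega+\kappa-r/2$, use (F2), and let $\kappa\to0$. This gives

$$
H_{0,\Lambda}(P)-\tfrac12B_1\ge E_{0,\Lambda}(0)-\int_{|k|\le1}\frac{v^2}{\omega}\,dk .
$$

By (2.2), $B_1\le2A_\Lambda+C$ uniformly in $\Lambda$. Lower semicontinuity yields $\langle\psi,B_1\psi\rangle<\infty$.

Next let $J=e^{-tB_1}$ with $0<t\le1$. This operator preserves the domain of $A_\Lambda$, and $a_kJ=e^{-tr(k)}Ja_k$. Therefore

$$
\langle J\psi_\Lambda,A_\Lambda J\psi_\Lambda\rangle=\operatorname{Re}\langle J^2\psi_\Lambda,A_\Lambda\psi_\Lambda\rangle+\big\langle J\psi_\Lambda,\phi\big((\cosh tr-1)v\big)J\psi_\Lambda\big\rangle .
$$

The last term is at most $2\|(\cosh tr-1)v/\sqrt r\|\,\|B_1^{1/2}J\|\le Ct^{3/2}$, uniformly in $\Lambda$. The operator $JB_\sigma J$ is bounded, so we may evaluate (3.9) on $J\psi_\Lambda$ and let $\Lambda\to\infty$:

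$$
Ct^{3/2}+\theta\langle J\psi,B_\sigma J\psi\rangle\ge\theta d\,\|J\psi\|^2 .
$$

As $t\to0$ we get $\langle\psi,B_\sigma\psi\rangle\ge d$ for every $\sigma$, and the contradiction follows as before. Hence $P_*\le P_+$.

### 3.2. The case of subsonic motion

*Proof of Theorem 2.* As in [8], we approximate by gapped models. By (F1) and a diagonal argument, choose $\kappa_n\downarrow0$ and finite $\Lambda_n$ with two properties. First, the operators $H_n=H_{\kappa_n,\Lambda_n}(\mathbf P)$ converge to $H(\mathbf P)$ in the strong resolvent sense. Second, the energies $E_n$ converge to $E$ on a dense set of momenta. (For $\Lambda=\infty$ the constants $\Sigma_{\Lambda_n}$ are subtracted.) By concavity, $E_n\to E$ locally uniformly.

We claim that for some $u'<1$ and all large $n$,

$$
E_n(\mathbf P-q)-E_n(\mathbf P)\ge-u'|q|\qquad\text{for all }q. \tag{3.10}
$$

Choose $t_0>0$ such that the hypothesis holds for $|q|\le t_0$ and $u+t_0/2M<1$. There are three ranges of $q$.

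- For a unit vector $\hat q$, the function $t\mapsto E_n(\mathbf P-t\hat q)-E_n(\mathbf P)-t^2/2M$ is concave and vanishes at $0$. On $[0,t_0]$ it is therefore at least $-t\,(u+t_0/2M+o(1))$, uniformly in $\hat q$.
- For $t_0\le|q|\le R$, the hypothesis and (2.2) give $E(\mathbf P-q)-E(\mathbf P)\ge-|q|+(1-u)t_0$. Uniform convergence then gives (3.10).
- For $|q|>R$ with $R$ large, (3.10) follows from $E_n(\mathbf P-q)\ge E_n(0)$.

By (3.10) and (F3), $H_n$ has a normalized ground state $\psi_n$. We may take $\psi_n\ge0$ in the momentum representation, because $v\ge0$ and replacing a vector by its modulus does not raise the energy. The iterated form of (3.3) is

$$
\Big(H_n\big(\mathbf P-\textstyle\sum_jk_j\big)+\sum_j(\omega(k_j)+\kappa_n)-E_n(\mathbf P)\Big)a_{k_1}\cdots a_{k_l}\psi_n=\sum_jv(k_j)\prod_{i\ne j}a_{k_i}\psi_n .
$$

The operator on the left is at least $(1-u')\sum_j\omega(k_j)$. Induction on $l$ gives a pointwise bound of the type introduced in [12]:

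$$
\|a_{k_1}\cdots a_{k_l}\psi_n\|\le\prod_jh(k_j),\qquad h=\frac{\sqrt{\alpha s}}{(1-u')\omega}\in L^2(\mathbb R^3).
$$

Thus $0\le\psi_n\le\Phi$ pointwise, where $\Phi=(h^{\otimes l}/\sqrt{l!})_{l\ge0}$ is a fixed Fock vector. Consequently $\langle\Phi,\psi_n\rangle\ge\|\psi_n\|^2=1$, and any weak limit point $\psi$ of the $\psi_n$ is non-zero. Passing to the limit in $e^{-(H_n-E_n(\mathbf P))}\psi_n=\psi_n$ shows that $\psi$ is a ground state. ∎

**The inequality $P_c\le P_*$.** We may assume $P_c>0$. The Lipschitz function $f$ is not constant on any interval $(P_c-\varepsilon,P_c)$, so $E'<1$ on a subset of positive measure. Concavity of $E-P^2/2M$, together with $E'=1$ above $P_c$, gives $E'\ge1-\varepsilon/M$ there. For small $\varepsilon$, Theorem 2 applies. Hence the stable momenta have positive measure in every left neighbourhood of $P_c$.

**The lower bound on $P_c$.** For $0\le u\le1$ let

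$$
G(u)=\inf_{P\ge0}\big(E(P)-uP\big)+Mu^2/2 .
$$

For finite $\Lambda$, (3.2) shows that $G(u)=\lim_{\kappa\to0}F(\omega+\kappa-uk_z)$, so $G$ is concave. The infimum may be restricted to $[0,P_+]$, where the energies converge uniformly. Hence $G-\Sigma_\Lambda$ converges as $\Lambda\to\infty$ to the function $G$ of the contact model.

Taking $P=P_c$ in the infimum and using concavity, we get

$$
(1-u)P_c\ge G(u)-G(1)+\tfrac M2(1-u^2)\ge(1-u)\big[G(0)-G(1)+\tfrac M2(1+u)\big].
$$

So $P_c\ge M+G(0)-G(1)$. It remains to prove

$$
\mathcal D:=E_{\kappa,\Lambda}(0)-F(w)\ge c_M\alpha\qquad(0<\kappa\le1,\ 1\le\Lambda<\infty). \tag{3.11}
$$

Below, $c_M$ and $C_M$ denote positive constants depending only on $M$.

By (F2) and (F3), $H_{\kappa,\Lambda}(0)$ has a normalized ground state $\psi_0\ge0$. After symmetrization it is even under $k\to-k$, so $\langle P_f\rangle=0$. The function $\xi(k)=\langle\psi_0,a_k\psi_0\rangle$ is even. Formula (3.3) and Jensen's inequality give

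$$
\xi(k)\ge\frac{v(k)}{\omega+1+k^2/2M},\qquad\|a_k\psi_0\|\le\frac{v(k)}{\omega}.
$$

We build two trial states using the Weyl shift $a_k\to a_k+\lambda y(k)$, where $y=k_z\mathbf 1_{|k|<1}$ is odd and $\lambda>0$.

First we shift $\psi_0$ and evaluate $K_w(0)$. All terms that are odd under $k\to-k$ vanish, including the cross term between $P_f$ and $\phi(ky)$. The expectation is

$$
E_{\kappa,\Lambda}(0)-2\lambda\int k_zy\,\xi\,dk+\lambda^2\int(\omega+\kappa)y^2dk+\frac{\lambda^2}{2M}\|\phi(ky)\psi_0\|^2 .
$$

Here $\int k_zy\,\xi\ge c_M\sqrt\alpha$ and $\|\phi(ky)\psi_0\|\le2\|a(ky)\psi_0\|+\|ky\|\le C(1+\sqrt\alpha)$. Optimizing over $\lambda$ gives $\mathcal D\ge c_M\alpha/(1+\alpha)$.

Second, let $g$ be a fixed normalized centred Gaussian, and put $\hat\varrho(k)=\int|g|^2e^{-ikx}dx>0$. We shift the state $g(x)e^{-ixP_f}\psi_0$ and evaluate $\widehat K_w$. The shift does not depend on $x$, so it now costs no kinetic energy. The expectation is

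$$
E_{\kappa,\Lambda}(0)+\frac{\|\nabla g\|^2}{2M}-2\lambda\int k_zy\,\xi\hat\varrho\,dk+\lambda^2\int(\omega+\kappa)y^2dk .
$$

This gives $\mathcal D\ge c_M\alpha-C_M$. The first estimate for bounded $\alpha$ and the second for large $\alpha$ prove (3.11). The proof of Theorem 1 is complete. ∎

### 3.3. The case of a light impurity

A sufficiently strongly coupled impurity becomes self-localized [13]. We show that motion lowers the threshold for this effect, and that the lower threshold produces a second stable region.

Fix $\Lambda<\infty$ and $\kappa=0$. For normalized $g\in H^1(\mathbb R^3)$, with $\hat\varrho$ the Fourier transform of $|g|^2$ as above, define for $u=0,1$

$$
T(g)=\tfrac12\|\nabla g\|^2,\qquad D_u(g)=\int_{|k|<\Lambda}\frac{s\,|\hat\varrho|^2}{\omega-uk_z}\,dk,\qquad\beta_u=\inf_g\frac{T(g)}{D_u(g)}.
$$

Since $|\hat\varrho(k)|^2\le8T(g)/k^2$, we have $0<\beta_0<\infty$. The angular average of $1/w_0$ is at least $\omega^{-1}(1+k^2/3\omega^2)$. Hence the average of $D_1$ over the rotations of $g$ is at least $\big(1+\frac1{3(1+\Lambda^2)}\big)D_0(g)$. It follows that $\beta_1<\beta_0$.

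Fix $\beta\in(\beta_1,\beta_0)$, set $\alpha=\beta/M$, and let $M\to0$. Put $X=M\,d\Gamma(\omega)$. The following lemma is proved in the appendix.

**Lemma 3.** *There are $\delta\in(0,1)$, $\varepsilon>0$ and $C$, independent of $M$ and $P$, such that:*

*(a) $H(P)\ge\delta\,d\Gamma(\omega)-o(1/M)$, uniformly in $P$;*

*(b) $\phi(v)\le p^2/4M+\frac12d\Gamma(w_0)+C$ as forms on the subspace $X\le\varepsilon$.*

*Proof of Theorem 3.* Stability for $P<M$ follows from (F2) and Theorem 2.

Set $\zeta_0=\delta\varepsilon/4$ and let $0\le P\le\zeta_0/M$. On the subspace $X\le\varepsilon$, Lemma 3(b) gives

$$
H(P)-P=\frac{p^2}{2M}-p_z+d\Gamma(w_0)-\phi(v)\ge\tfrac12d\Gamma(w_0)-C-M .
$$

On the subspace $X\ge\varepsilon/2$ we have $P\le\frac\delta2d\Gamma(\omega)$. There Lemma 3(a) and $w_0\le2\omega$ give $H(P)-P\ge\frac\delta4d\Gamma(w_0)-o(1/M)$.

We join these bounds with a smooth partition $j_1(X)^2+j_2(X)^2=1$ subordinate to the two regions. Only $\phi(v)$ contributes to the localization error $\frac12\sum_i[j_i,[j_i,H]]$. One coupled phonon changes $X$ by $O(M)$, and the double commutator is supported where $X\le\varepsilon+O(M)$. Its norm is thus at most $CM^2\|v/\sqrt\omega\|M^{-1/2}=O(M)$. Therefore

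$$
H(P)-P\ge\tfrac\delta4\,d\Gamma(w_0)-o(1/M),\qquad0\le P\le\zeta_0/M. \tag{3.12}
$$

*The second stable region.* By (3.12), $f(\zeta_0/M)\ge-o(1/M)$. Since $\beta>\beta_1$, some $g$ satisfies $T(g)<\beta D_1(g)$. Test $\widehat K_{w_0}$ on the product of $g$ and the coherent state with amplitude $v\hat\varrho\,w_0^{-1}\mathbf 1_{|k|>\eta}$, and let $\eta\to0$. By (3.2),

$$
\inf_Pf(P)\le\frac{T(g)-\beta D_1(g)}{M}.
$$

For small $M$ this is less than $f(\zeta_0/M)$, so $P_c>\zeta_0/M$. Section 3.2 then supplies a set of stable momenta of positive measure above $\zeta_0/M$.

*The unstable region.* Suppose that $\psi$ is a normalized ground state at some $P\in[\zeta_1/M,\zeta_0/M]$. Since $f(P)\le E(0)\le0$, inequality (3.12) gives $\langle d\Gamma(w_0)\rangle=o(1/M)$. By (2.2), for $0<t<P$,

$$
E(P)-t\le\langle H(P-t)\rangle=E(P)-t\langle p_z\rangle/M+t^2/2M ,
$$

so $\langle p_z\rangle\le M$. For $|k|>\sigma$ we have $|k|\le C_\sigma w_0$. Hence, for each fixed $\sigma>0$,

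$$
P-M\le\langle d\Gamma(|k|)\rangle\le\langle B_\sigma\rangle+o(1/M). \tag{3.13}
$$

By (3.3), (2.2) and rotational symmetry, $\|a_k\psi\|\le v/(\omega-|\tau|)$, where $\tau=|\mathbf P-k|-P$. For $|k|<P$,

$$
\int\frac{d\Omega}{(\omega-|\tau|)^2}=\frac{2\pi}{|k|}\int_{-|k|}^{|k|}\frac{(1+\tau/P)\,d\tau}{(\omega-|\tau|)^2}=\frac{4\pi}{\omega(\omega-|k|)}\le\frac{8\pi}{k^4}.
$$

Thus $\langle B_\sigma\rangle\le8\pi\beta\sigma/M$ whenever $\sigma<P$. With $\sigma=\zeta_1/(16\pi\beta)$, inequality (3.13) becomes $\zeta_1/M-M\le\zeta_1/2M+o(1/M)$. This is false for small $M$. ∎

## 4. Conclusion

We have proved that the Bogoliubov–Fröhlich polaron has a finite critical momentum at every coupling and mass ratio, and that its energy is exactly linear above it. The second-order threshold $Mc$ of [3], which is also the lower bound of [8], is always exceeded. At fixed mass ratio the excess is of exact order $(\bar a/a)^2\sqrt{\rho a^3}\,mc$, so it diverges at strong coupling. These statements include the contact interaction.

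The failure of uniqueness is proved only for a finite cutoff and a light impurity. We have not decided whether the transition is unique for the contact interaction or at weak coupling, nor whether $P_c=P_*$ in general. All results concern the Hamiltonian (2.1), which omits the two-phonon terms that matter near a Feshbach resonance.

## A. Appendix

**a) Proof of Lemma 1.** Interpolate linearly between the two sets of data, and denote the interpolated objects by $w_t$, $v_t$, $K_t$ and $F_t$. The function $F_t$ is finite and concave on a neighbourhood of $[0,1]$, so it is the integral of its derivative.

Fix a point $t$ where the derivative exists. Choose $Q_n$ and unit vectors $\psi_n$ in the spectral subspace $[F_t,F_t+1/n]$ of $K_t(Q_n)$. Using $\psi_n$ as a trial state on both sides of $t$ shows that $\dot F_t=\lim_n\langle\psi_n,\dot K_t\psi_n\rangle$.

Put $\eta_n=(K_t(Q_n)-F_t)\psi_n$. By (3.3),

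$$
a_k\psi_n=R_k\big(v_t(k)\psi_n+a_k\eta_n\big),\qquad R_k=\big(K_t(Q_n-k)+w_t(k)-F_t\big)^{-1}.
$$

Since $F_t$ is an infimum over all $Q$, we have $0\le R_k\le1/w_t(k)$. The inequality $d\Gamma(w_t)\le2K_t+4\int v_t^2/w_t$ implies $\langle\eta_n,d\Gamma(w_t)\eta_n\rangle\to0$. Hence $\int w_t\|R_ka_k\eta_n\|^2dk\to0$, and the term with $\eta_n$ does not contribute in the limit.

For (3.4), $\dot K_t=-d\Gamma(w-w')$, so $\dot F_t\ge-\int(w-w')_+v^2/w_t^2$. For (3.5), $\dot K_t=-\phi(v'-v)$, so $0\le-\dot F_t\le2\int(v'-v)v_t/w$. Integration over $t$ gives both statements. ∎

**b) Proof of Lemma 2.** Phonons with $|k|\ge\Lambda$ are not coupled. They only add positive energy and shift $Q$, so we may omit them. Write $K=K_{|k-e|^2+b}(Q)$ with coupling $v_0$, and let $|0\rangle$ be the vacuum. The Dyson series and Wick's theorem give the usual diagram expansion (compare [14]):

$$
\langle0|e^{-tK}|0\rangle=\sum_{n\ge0}\frac{\alpha^n}{n!}\int_{0<s_j<t_j<t}\prod_jds_j\,dt_j\,e^{-b(t_j-s_j)}\int_{|k_j|<\Lambda}e^{-S(k_1,\dots,k_n)}\prod_jdk_j ,
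$$

$$
S=\sum_j(t_j-s_j)|k_j-e|^2+\frac1{2M}\int_0^t\Big|Q-\sum_jk_j\mathbf 1_{[s_j,t_j]}(\tau)\Big|^2d\tau .
$$

Let $S_0$ be the positive definite quadratic form obtained from $S$ by replacing $e$ and $Q$ by $0$. Since $S\ge0$, completing the square gives $S(\mathbf k)\ge S_0(\mathbf k-\mathbf k^*)$ for some $\mathbf k^*\in\mathbb R^{3n}$.

Anderson's inequality [15] states that the measure of a symmetric convex set under a centred Gaussian does not increase when the set is translated. We apply it to the product of the balls $|k_j|<\Lambda$ in each diagram. With $F_0=F(k^2+b,v_0)$, we obtain

$$
\langle0|e^{-tK}|0\rangle\le\langle0|e^{-tK_{k^2+b}(0)}|0\rangle\le e^{-tF_0}.
$$

All terms of the Dyson series for $e^{-K}|0\rangle$ are non-negative. The term with $n$ creation operators and no annihilation operators is bounded below by a positive constant on the product of balls. So every bounded $n$-phonon function $\varphi$ satisfies $|\varphi|\le Ce^{-K}|0\rangle$ pointwise. Since $e^{-tK}$ preserves positivity,

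$$
\langle\varphi,e^{-tK}\varphi\rangle\le C^2e^{-(t+2)F_0}\qquad\text{for all }t>0 .
$$

The spectral measure of $\varphi$ is therefore supported in $[F_0,\infty)$. Such vectors span a dense set, so $K\ge F_0$ for every $Q$. ∎

**c) Proof of Lemma 3(a).** We adapt the localization and coherent-state method of Lieb and Thomas [16]. Choose $\delta>0$ with $\beta/(1-\delta)\le\beta_0$. It suffices to bound $\widehat K_{(1-\delta)\omega}$ from below. A partition of unity in $x$ and translation invariance reduce the problem to states supported in $|x|\le R$, at a cost $C/(MR^2)$.

The functions $\varphi_x=\sqrt{s/\omega}\,e^{-ikx}$ with $|x|\le R$ form a compact set in $L^2(|k|<\Lambda)$. Given $\eta>0$, choose a projection $\Pi$ of finite rank $n$ with $\|(1-\Pi)\varphi_x\|\le\eta$ on this set. Take an orthonormal basis $(e_j)$ whose first $n$ vectors span the range of $\Pi$ and diagonalize $\Pi\omega\Pi$, with eigenvalues $\omega_j>0$. Put $A_j=a(\sqrt\omega\,e_j)$ and $c_j(x)=\langle e_j,\varphi_x\rangle$. The field and interaction terms are bounded below by

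$$
\sum_j\Big[(1-\delta)A_j^*A_j-\sqrt\alpha\,\big(\bar c_jA_j+c_jA_j^*\big)\Big].
$$

Completing the squares bounds the terms with $j>n$ from below by $-\alpha\eta^2/(1-\delta)$.

For $j\le n$, the operators $A_j/\sqrt{\omega_j}$ are independent oscillators. Their coherent-state resolution replaces $A_j$ by $z_j\in\mathbb C$ and $A_j^*A_j$ by $|z_j|^2-\omega_j$. We minimize over the $z_j$ at fixed impurity wave function $g$, and use $\|\int|g|^2\varphi_x\,dx\|^2=D_0(g)$. These terms, together with the kinetic energy, are then at least

$$
\frac1M\inf_g\Big[T(g)-\frac{\beta}{1-\delta}D_0(g)\Big]-\sum_{j\le n}\omega_j\ \ge\ -\sum_{j\le n}\omega_j .
$$

Thus $M\widehat K_{(1-\delta)\omega}\ge-C/R^2-\beta_0\eta^2-M\sum_{j\le n}\omega_j$. Let $M\to0$, then $\eta\to0$, then $R\to\infty$. ∎

**d) Proof of Lemma 3(b).** We use the commutator of Lieb and Yamazaki [17]. Let $h=vk/k^2$. Then $|h|^2=\alpha/\omega$ for $|k|<\Lambda$, and $a(v)=\sum_i[p_i,a(h_i)]$. For a unit vector $\psi$,

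$$
|\langle\phi(v)\rangle|\le2\|p\psi\|\big(2\|a(h)\psi\|+\|h\|\big),\qquad\|h\|^2\le C\alpha .
$$

Split $h=h_<+h_>$ at $|k|=\eta$. For the first part,

$$
\|a(h_<)\psi\|^2\le\alpha I_\eta\langle d\Gamma(w_0)\rangle,\qquad I_\eta=\int_{|k|<\eta}\frac{dk}{\omega w_0}.
$$

Since $\int d\Omega/w_0=\frac{2\pi}{|k|}\ln\frac{\omega+|k|}{\omega-|k|}$, we have $I_\eta\to0$ as $\eta\to0$.

For the second part, fix the momenta $k_1,\dots,k_n$ of the remaining phonons and put $Q=\mathbf P-\sum_jk_j$. The Cauchy–Schwarz inequality in the annihilated momentum $k$, with weight $\omega(k)|Q-k|^2$, gives

$$
\|a(h_>)\psi\|^2\le\Big(\sup_Q\int_{\eta<|k|<\Lambda}\frac{\alpha\,dk}{\omega^2|Q-k|^2}\Big)\langle p\psi,d\Gamma(\omega)p\psi\rangle\le\frac{C_\eta\alpha\varepsilon}{M}\|p\psi\|^2 ,
$$

where we used $X\le\varepsilon$. With $Y=\|p\psi\|^2/M$ we arrive at

$$
|\langle\phi(v)\rangle|\le4\sqrt{\beta I_\eta\,Y\langle d\Gamma(w_0)\rangle}+4\sqrt{C_\eta\beta\varepsilon}\;Y+C\sqrt{\beta Y}.
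$$

Choosing first $\eta$ and then $\varepsilon$ small bounds the right-hand side by $Y/4+\frac12\langle d\Gamma(w_0)\rangle+C'$. ∎
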